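\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\subjclass[2020]{14R05, 14R25, 14E05, 14P25, 14H50}
\keywords{real affine line; birational diffeomorphism; rational nodal curve; bicanonical form}

\title{Non-biddable lines in the real affine plane: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubouloz and Mangolte proved that in every degree $d\geq5$, some rational nodal curve defines an embedding of the real line in the real plane which no birational diffeomorphism turns into a line, or even into a fiber of an $\Aff^1$-fibration. We give a short proof which treats all degrees at once. The embeddings are given by a single partial fraction formula, and the obstruction is the order of a pole of a single differential form.
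\end{abstract}

\maketitle

\section*{Introduction}

A line embedded in a plane can be straightened in two classical settings: by a diffeomorphism if the embedding is smooth and proper, by the Jordan--Schoenflies theorem, and by a polynomial automorphism if it is a closed algebraic embedding, by the Abhyankar--Moh theorem \cite{AM75}. Dubouloz and Mangolte \cite{DM21} discovered that this fails when the embeddings and the diffeomorphisms are given by rational functions without real poles. They call a rational smooth embedding $\Aff^1_\RR\dashrightarrow\Aff^2_\RR$ \emph{rectifiable} if a birational diffeomorphism of the plane straightens it. They call it \emph{biddable} if it has the weaker property of becoming a fiber of an $\Aff^1$-fibration on some algebraic model of $\RR^2$ birationally diffeomorphic to $\Aff^2_\RR$. The purpose of this note is to give a simpler proof of their main result, in its strong form \cite[Theorem 26]{DM21}:

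\begin{thm*}[Dubouloz--Mangolte]
Each integer $d\geq5$ is the degree of a rational nodal curve $C\subset\PP^2_\RR$ associated with a rational smooth embedding $\Aff^1_\RR\dashrightarrow\Aff^2_\RR$ which is neither rectifiable nor biddable.
\end{thm*}

There are two things to do: to find the curves and to obstruct the fibrations. In \cite{DM21}, the curves are obtained by deforming reducible curves with the help of Brusotti's theorem. The construction depends on $d$ modulo $4$, and a suitable line at infinity has to be found afterwards. Here we write $d=2m+1+e$ with $e\in\{0,1\}$ and take
\[
t\mapsto\Big(t+\sum_{j=1}^m\frac{a_j}{t^2+j},\ \ \sum_{j=1}^m\frac{1}{t^2+j}-et^2\Big)
\]
with general real coefficients $a_j$. The delicate requirement is that the curve have no singular point in $\RR^2$, isolated points included. It follows from the triangular shape of the formula: at a real point, the second coordinate determines $t^2$ and forces it to be real, and the first coordinate then does the same for $t$.

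The obstruction in \cite{DM21} is the real Kodaira dimension, whose invariance under birational diffeomorphisms is due to Blanc and Dubouloz \cite{BD18}. It is shown to be nonnegative by the criterion of Coolidge and Kumar--Murthy \cite{Co59,KuMu83} for $d\geq6$, and by a separate computation for $d=5$. We use instead the form $(dx\wedge dy)^2/F$, where $F$ is an equation of the curve. It has only simple poles on every smooth birational model of the plane, whereas an $\Aff^1$-fibration with $C$ in a fiber would force a pole of order at least four. None of the results just mentioned is needed. We rely only on basic facts about birational maps of surfaces and on generic smoothness.

The ingredients have the following sources. The form above is a section of the classical second adjoint system $|2K+C|$, see \cite{Co59,KuMu83} and, for nodal curves, \cite[Remark 2.6]{Pa14}. The quintic computation in \cite[\S3]{DM21} also concerns a second adjoint. Lemma \ref{lem:poles} is the well-known fact that a pair $(X,\frac12D)$ is canonical when $D$ has at worst double points; see \cite{MP12} for the use of canonical pairs in Cremona equivalence. The idea of allowing poles along boundary curves with infinitely many real points comes from \cite{BD18}. Explicit parametrizations have been used before to construct real nodal curves, notably by Pecker \cite{Pe93}. The identity (\ref{eq:sign}) is the usual positivity property of Pick functions, and the proof of nodality is modeled on the generic projection argument \cite[IV.3]{Ha77}. The contribution of this note is the formula above, together with the direct passage from the form to non-biddability.

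Section 1 fixes the terminology and describes the poles of bicanonical forms. Section 2 establishes the obstruction. The embeddings are constructed in section 3.

\section{Preliminaries}

We view $\Aff^2_\RR=\mathrm{Spec}(\RR[x,y])$ as the complement of a line $L_\infty$ in $\PP^2_\RR$, through $(x,y)\mapsto[x:y:1]$. Singular points, multiplicities and poles are always considered over $\CC$. A curve is \emph{nodal} if all its singular points are ordinary double points. A node is \emph{solitary} if it is a real point whose two tangents are non-real and conjugate.

\subsection{Birational diffeomorphisms and $\Aff^1$-fibrations}

A \emph{birational diffeomorphism} is a birational map $\alpha$ between smooth real varieties with non-empty real loci, defined over $\RR$, such that $\alpha$ and $\alpha^{-1}$ are regular at all real points.

An \emph{$\Aff^1$-fibration} on a smooth real surface $S$ is a surjective morphism $\pi:S\to\Aff^1_\RR=\mathrm{Spec}(\RR[s])$ whose generic fiber is isomorphic to the affine line over $\RR(s)$. Such an isomorphism involves finitely many denominators. It therefore extends to an isomorphism $\pi^{-1}(B)\simeq B\times\Aff^1_\RR$ over some dense open subset $B\subset\Aff^1_\RR$.

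\subsection{Poles of bicanonical forms}

A \emph{bicanonical form} on a smooth complex surface is a nonzero rational section $\omega$ of the square of the canonical bundle. In local coordinates, $\omega=g\,(du\wedge dv)^2$ for a rational function $g$. We use the same letter for the corresponding form on any birational surface. If $E$ is the exceptional curve of the blow-up of a point $p$, then the substitution $v=uv'$ gives $du\wedge dv=u\,du\wedge dv'$, whence
\begin{equation}\label{eq:blowup}
\mathrm{ord}_E(\omega)=2+\mathrm{mult}_p(\mathrm{div}\,\omega).
\end{equation}

\begin{lem}\label{lem:poles}
Let $\psi:X\dashrightarrow Y$ be a birational map between smooth complex projective surfaces. Let $D\subset X$ be a reduced curve of multiplicity at most $2$ at every point, and let $\omega$ be a bicanonical form on $X$ with $\mathrm{div}\,\omega\geq-D$. Then every pole of $\omega$ on $Y$ is simple and is the proper transform of an irreducible component of $D$.
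\end{lem}

\begin{proof}
Blow up a point $p$ of $X$. By (\ref{eq:blowup}), $\mathrm{ord}_E(\omega)\geq2-\mathrm{mult}_pD\geq0$. Since multiplicities do not increase under proper transform, the hypotheses still hold on the new surface with $D$ replaced by its proper transform. After finitely many blow-ups of points, $\psi$ becomes a morphism \cite[Theorem II.7]{Be96}. It is then an isomorphism over the complement of a finite subset of $Y$, and the assertion follows.
\end{proof}

\section{An obstruction to biddability}

\subsection{Rectifiable and biddable embeddings}

The following notions are those of \cite[\S2]{DM21}. A nonconstant rational map $f:\Aff^1_\RR\dashrightarrow\Aff^2_\RR$ extends to a morphism $\overline f:\PP^1_\RR\to\PP^2_\RR$, whose image $C$ is the \emph{associated curve} of $f$.

\begin{defn}
The map $f$ is a \emph{rational smooth embedding} if it is regular at all real points, is birational onto $C$, and induces a smooth proper embedding $\RR\to\RR^2$ whose image is the whole of $C(\RR)\cap\RR^2$. Such an embedding is:

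a) \emph{rectifiable} if it becomes $t\mapsto(t,0)$ after composition with birational diffeomorphisms of $\Aff^1_\RR$ and $\Aff^2_\RR$;

b) \emph{biddable} if there are an algebraic model $S$ of $\RR^2$, an $\Aff^1$-fibration $\pi:S\to\Aff^1_\RR$ and a birational diffeomorphism $\alpha:\Aff^2_\RR\dashrightarrow S$ such that $\alpha\circ f$ is an isomorphism from $\Aff^1_\RR$ onto the support of a fiber of $\pi$.
\end{defn}

Here an algebraic model of $\RR^2$ is a smooth real surface with real locus diffeomorphic to $\RR^2$ and with $\mathbb{Q}$-acyclic complexification. Only its smoothness will be used. In both cases $\pi\circ\alpha\circ f$ is constant for suitable $\alpha$ and $\pi$; in case a), $\pi$ is the second projection of $\Aff^2_\RR$.

\subsection{The bicanonical form of a nodal curve}

\begin{prop}\label{prop:obstruction}
Let $f$ be a rational smooth embedding whose associated curve $C$ is nodal of degree $d\geq5$. Assume that the nodes of $C$ lying on $L_\infty$, if any, are solitary. Then for every birational diffeomorphism $\alpha:\Aff^2_\RR\dashrightarrow S$ and every $\Aff^1$-fibration $\pi:S\to\Aff^1_\RR$, the map $\pi\circ\alpha\circ f$ is nonconstant. In particular, $f$ is neither rectifiable nor biddable.
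\end{prop}

\begin{proof}
Let $F\in\RR[x,y]$ be an equation of $C$, of degree $d$, and put
\[
\omega=\frac{(dx\wedge dy)^2}{F}.
\]
Its divisor on $\PP^2$ is $(d-6)L_\infty-C$. Let $X\to\PP^2_\RR$ be the blow-up of the nodes of $C$ lying on $L_\infty$. We call \emph{boundary curves} the components of $X\setminus\Aff^2_\RR$, that is, the exceptional curves and the proper transform of $L_\infty$. The centers being real, each boundary curve is isomorphic to $\PP^1_\RR$. By (\ref{eq:blowup}), $\omega$ has order $d-6\geq-1$ along each of them. So $\mathrm{div}\,\omega\geq-D$ on $X$, where $D$ is the union of the boundary curves and the proper transform of $C$. At a solitary node, the real line $L_\infty$ and the two branches of $C$ have three distinct directions, which the blow-up separates. Hence $D$ has multiplicity at most $2$ everywhere.

Suppose that $\pi\circ\alpha\circ f$ is constant, with value $s_0$. Choose a dense open subset $B\subset\Aff^1_\RR\setminus\{s_0\}$ over which $W=\pi^{-1}(B)$ is isomorphic to $B\times\Aff^1_\RR$. The coordinates $(s,w)$ of this product identify $W$ with an open subset of $Y=\PP^1_\RR\times\PP^1_\RR$. Let $\psi:X\dashrightarrow Y$ be the real birational map induced by $\alpha$.

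We claim that $\psi$ maps the generic point of no component of $D$ into $W$. This holds for $C$ because $s_0\notin B$. If it failed for a boundary curve $A$, then, since $A(\RR)$ is infinite, $\psi$ would be regular at some point $p\in A(\RR)$ with $\psi(p)\in W(\RR)\subset S(\RR)$. As $\alpha^{-1}$ is regular at $\psi(p)$, the composition $\alpha^{-1}\circ\psi$ would be regular at $p$, with value in $\Aff^2_\RR$. This is absurd, for this composition is the identity and $p\notin\Aff^2_\RR$.

By Lemma \ref{lem:poles}, $\omega$ therefore has no pole on $W$. In other words,
\[
\omega=R(s,w)\,(ds\wedge dw)^2
\]
where $R$ is a nonzero polynomial in $w$ with coefficients in $\RR(s)$. Since $dw$ has a double pole at infinity, $\omega$ has a pole of order $4+\deg_wR$ along the curve $\{w=\infty\}\subset Y$. But by Lemma \ref{lem:poles} all its poles are simple, a contradiction.
\end{proof}

\section{Explicit families of non-biddable lines}

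Let $d\geq5$ and write $d=2m+1+e$ with $m\geq2$ and $e\in\{0,1\}$. For $a=(a_1,\ldots,a_m)$, put
\[
g_a(u)=\sum_{j=1}^m\frac{a_j}{u+j},\qquad h(u)=\sum_{j=1}^m\frac1{u+j}-eu,
\]
and
\[
f_a(t)=(x_a(t),y(t))=\big(t+g_a(t^2),\ h(t^2)\big).
\]
Let $C_a$ be the associated curve. A property holds for \emph{general} $a$ if it holds outside a proper algebraic subset of $\CC^m$. Such a subset never contains $\RR^m$, so the following statement implies the theorem of the introduction.

\begin{thm}\label{thm:main}
For general $a\in\RR^m$, the map $f_a:\Aff^1_\RR\dashrightarrow\Aff^2_\RR$ is a rational smooth embedding which is neither rectifiable nor biddable, and $C_a$ is a rational nodal curve of degree $d$.
\end{thm}

In view of Proposition \ref{prop:obstruction}, this follows from Lemmas \ref{lem:embedding} and \ref{lem:nodal} below. In their proofs, we let
\[
U=\CC\setminus\{\pm i\sqrt j\ ;\ 1\leq j\leq m\}.
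\]
Since $y$ has poles at the points $\pm i\sqrt j$ and $x_a$ has a pole at $\infty$, the set $U$ is the inverse image of $\CC^2$ by $\overline f_a$. In particular $f_a(U)=C_a(\CC)\cap\CC^2$.

\begin{lem}\label{lem:embedding}
For every $a\in\RR^m$, the map $f_a$ is a rational smooth embedding and $C_a$ has degree $d$.
\end{lem}

\begin{proof}
We have
\begin{equation}\label{eq:sign}
h(u)-h(v)=(v-u)\Big(e+\sum_{j=1}^m\frac1{(u+j)(v+j)}\Big),
\end{equation}
and the second factor is positive both when $v=\overline u$ and when $u,v\geq0$.

Let $t\in U$ be such that $f_a(t)$ is real. The first case shows that $t^2$ is real, and so $t=x_a(t)-g_a(t^2)$ is real. If $t'\in U$ has the same image, then $t'$ is real as well. The second case then gives $t'^2=t^2$, and comparing first coordinates gives $t'=t$. Thus each point of $C_a(\RR)\cap\RR^2$ has exactly one preimage in $\PP^1(\CC)$, and this preimage lies in $\RR$. As there are infinitely many such points, $f_a$ is birational onto $C_a$.

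The injective map $f_a:\RR\to\RR^2$ is proper because $x_a(t)-t$ is bounded. It is an immersion because $x_a'(0)=1$, while $y'(t)=2th'(t^2)\neq0$ for real $t\neq0$.

Finally, a general linear combination of $x_a$, $y$ and $1$ has $2m$ simple poles in $\CC$ and a pole of order $1+e$ at $\infty$. So $C_a$ has degree $2m+1+e=d$.
\end{proof}

\begin{lem}\label{lem:nodal}
For general $a\in\RR^m$, the curve $C_a$ is nodal, and its nodes on $L_\infty$ are solitary.
\end{lem}

\begin{proof}
1) \emph{Points at infinity.} The two parameters $\pm i\sqrt j$ are mapped to $p_j=[a_j:1:0]$. The parameter $\infty$ is mapped to $[1:0:0]$ if $e=0$ and to $[0:1:0]$ if $e=1$. For general $a$, these $m+1$ points are distinct. The image of $\infty$ is then a smooth point of $C_a$, because the local coordinate $1/x$ if $e=0$, or $x/y$ if $e=1$, has a simple zero at $t=\infty$.

At $p_j$ we use the local coordinates $\xi=(x-a_jy)/y$ and $\eta=1/y$. The function $\eta$ has simple zeros at $t=\pm i\sqrt j$, so both branches are smooth. Their slopes are the values at these two parameters of
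\[
\xi/\eta=t+(g_a-a_jh)(t^2).
\]
The real rational function $g_a-a_jh$ has no pole at $-j$, so the slopes are $r_j\pm i\sqrt j$ for a real number $r_j$. Hence $p_j$ is a solitary node.

\smallskip
2) \emph{Critical fibers of $y$.} Let $N\subset U$ be the union of those fibers of $y:U\to\CC$ which contain a critical point. This is a finite set independent of $a$. The condition that $x_a$ be injective on $N$, with nonzero derivative at each point of $N$, is Zariski open in $a$. It holds for $a=0$ since $x_0(t)=t$, hence for general $a$. It implies that $C_a$ is smooth at the points of $f_a(N)$.

\smallskip
3) \emph{The remaining points.} On $U\setminus N$ the function $y$ is a local coordinate. So all the remaining branches are smooth graphs over the $y$-axis, and we only have to exclude triple points and tangencies. Observe that distinct parameters with the same image have distinct squares, because $x_a(t)-x_a(-t)=2t$.

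For $k=2,3$, let $T_k$ be the set of $(t_1,\ldots,t_k)\in(U\setminus N)^k$ with pairwise distinct squares and such that $y(t_1)=\cdots=y(t_k)$. It is either empty or a smooth, possibly disconnected, curve with local coordinate $c=y(t_1)$. Let
\[
Z_k=\{(t_1,\ldots,t_k,a)\in T_k\times\CC^m\ ;\ x_a(t_1)=\cdots=x_a(t_k)\}.
\]
These $k-1\leq m$ equations are affine in $a$, and they can be solved uniquely for $a_1,\ldots,a_{k-1}$. Indeed, a nonzero linear combination of the $1/(u+j)$, $1\leq j\leq k-1$, is a nonconstant rational function of degree less than $k$, so it cannot take the same value at the $k$ points $t_1^2,\ldots,t_k^2$. Thus $Z_k\simeq T_k\times\CC^{m-k+1}$ is empty or smooth of dimension $m-k+2$.

Since $\dim Z_3<m$, a general $a$ is not in the image of $Z_3$, which excludes triple points. By generic smoothness, the critical values of a morphism between smooth complex varieties lie in a proper algebraic subset of the target \cite[III.10.7]{Ha77}. So a general $a$ is a regular value of the projection $Z_2\to\CC^m$. Locally, $Z_2$ is defined by the vanishing of
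\[
\delta(c,a)=x_a(t_1(c))-x_a(t_2(c)),
\]
and $\partial\delta/\partial a_1\neq0$. The projection is therefore a submersion exactly where $\partial\delta/\partial c\neq0$, that is, where the two branches have different slopes. This excludes tangencies.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{example}
For $d=5$ one can take $a=(1,0)$, that is,
\[
f(t)=\Big(t+\frac1{t^2+1},\ \frac1{t^2+1}+\frac1{t^2+2}\Big).
\]
By step 1) above, the singular points at infinity are the two solitary nodes $[1:1:0]$ and $[0:1:0]$. Two distinct parameters $t_1,t_2\in U$ have the same image if and only if their sum $\sigma$ satisfies $(t_1^2+1)(t_2^2+1)=\sigma=-(t_1^2+2)(t_2^2+2)$, or equivalently
\[
2t_1t_2=\sigma^2+2\sigma+3\quad\text{and}\quad\sigma^4+4\sigma^3+10\sigma^2+1=0.
\]
The quartic has four distinct roots, and neither $\sigma$ nor $(t_1-t_2)^2=-(\sigma^2+4\sigma+6)$ vanishes at any of them. So there are six pairs of parameters with the same image in all. As a quintic has arithmetic genus six, all branches are smooth and meet transversally. There is no triple point since $h$ has degree two. Thus the curve is nodal, and $f$ is not biddable.
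\end{example}

\begin{rem}
The curves $C_a$ are not those of \cite{DM21}: they have $\lfloor(d-1)/2\rfloor$ real nodes, all on $L_\infty$, whereas the curves described there have at most one. Proposition \ref{prop:obstruction} applies to both families.

Lemma \ref{lem:poles} also shows, by the classical adjoint argument, that the embeddings of Theorem \ref{thm:main} with different degrees are inequivalent. Indeed, a birational map of $\PP^2$ which maps a nodal curve $C$ birationally onto a nodal curve $C'$ identifies $H^0(\PP^2,2K_{\PP^2}+C)$ with $H^0(\PP^2,2K_{\PP^2}+C')$. The dimension $(d-4)(d-5)/2$ of this space determines the degree $d\geq5$.
\end{rem}

\end{document}
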